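\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Edgeworth expansion and bootstrap refinement for cointegration rank and unit root tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the null distributions of Johansen's trace statistic and of the augmented Dickey--Fuller statistic have Edgeworth expansions of every order in integer powers of $1/n$. The innovations need not be Gaussian, and the lag length is arbitrary. It follows that the residual bootstrap test has level error $O(n^{-2+\delta})$ for every $\delta>0$, while the error of the asymptotic test is $O(n^{-1})$ and in general no smaller. The proof treats the product moments of the data as an Euler scheme and extends to innovations with a discrete law.
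\end{abstract}

\section{Introduction}

We observe $X_1,\dots,X_n$ from the $p$-dimensional vector autoregression
\begin{equation}\label{model}
\Delta X_t=\alpha(\beta^\star X_{t-1}+\rho D_t)+\sum_{i=1}^{k-1}\Gamma_i\Delta X_{t-i}+\phi d_t+\ep_t .
\end{equation}
Here $\alpha,\beta$ are $p\times r$ matrices with $0\le r<p$, the $\ep_t$ are i.i.d., and the initial values are fixed. The deterministic terms take one of the three usual forms: (i) there are none; (ii) $D_t=1$ and $d_t$ is absent; (iii) $D_t=t$ and $d_t=1$. The standard test of the cointegration rank $r$ uses the trace statistic
\begin{equation}\label{trace}
T_n=-n\sum_{i=r+1}^p\log(1-\lambda_i),
\end{equation}
where $\lambda_1\ge\dots\ge\lambda_p$ are the squared sample canonical correlations of $\Delta X_t$ and $(X_{t-1},D_t)$, corrected for $d_t$ and the lagged differences. When $p=1$ and $r=0$, the symbol $T_n$ may also denote the augmented Dickey--Fuller statistic \cite{DF}, that is, the $t$-ratio of $X_{t-1}$ in the least squares regression of $\Delta X_t$ on all these regressors. The first order theory is classical.

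\begin{theo}[{\cite[Chapters 6 and 11]{J95}}]\label{classical}
Under conditions (A1) and (A2) below, the trace statistic converges in law to
\[
\tr\Big\{\int_0^1 dB\,U^\star\Big(\int_0^1UU^\star ds\Big)^{-1}\int_0^1U\,dB^\star\Big\},
\]
where $B$ is a standard Brownian motion of dimension $p-r$. In cases (i), (ii), (iii) the process $U_s$ equals $B_s$, $(B_s,1)$ and the demeaned version of $(B_s,s)$, respectively.
\end{theo}

The Dickey--Fuller statistic also has a limit free of nuisance parameters. We write $F$ for the limiting distribution function in either case.

The approximation by $F$ can be poor in samples of realistic size. Johansen \cite{J02} proposed a correction factor, derived from the mean of $T_n$ in the Gaussian model. Swensen \cite{S} and Cavaliere, Rahbek and Taylor \cite{CRT} proposed bootstrap tests and proved their first order validity. To the best of our knowledge it has remained open whether the bootstrap rank test is more accurate in order than the asymptotic test, and no valid Edgeworth expansion for \eqref{trace} is available. For unit root statistics, expansions were studied in \cite{Ph,KS,Mi}. The closest result is due to Park \cite{Pa}, who showed that bootstrap Dickey--Fuller tests have level error $o(n^{-1/2})$.

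Our aim is to answer this question. We prove that for every $N$ and $x\neq0$
\begin{equation}\label{intro1}
\PP(T_n\le x)=F(x)+\sum_{j=1}^{N-1}n^{-j}F_j(x)+O(n^{-N}),
\end{equation}
and that the bootstrap quantile $c_n^*(\nu)$ of \cite{CRT} satisfies
\begin{equation}\label{intro2}
\PP(T_n\le c_n^*(\nu))=\nu+O(n^{-2+\delta})\qquad\text{for every }\delta>0 .
\end{equation}
There is no term of order $n^{-1/2}$ in \eqref{intro1}, even for skewed innovations. So under our assumptions the asymptotic test already has error $o(n^{-1/2})$, and a refinement requires the accuracy $o(n^{-1})$. An example shows that $F_1$ does not vanish in general. We assume more of the innovations than \cite{Pa} does, namely all moments and an absolutely continuous component.

The problem is related to the work of Podolskij, Veliyev and Yoshida \cite{PVY} on the Euler scheme, which builds on \cite{Y}. There the error is a quadratic martingale of size $n^{-1/2}$ with a mixed normal limit, and its law is expanded jointly with an external functional. Three features of that analysis have counterparts here. Under a truncation, the statistic is a smooth function of such a joint vector. The quadratic term affects expectations only at order $n^{-1}$ \cite[Proposition 5.1]{PVY}. High frequencies of the characteristic function are controlled by non-degeneracy on separate pieces of the time interval. The resemblance arises because the non-stationary product moments behind \eqref{trace} form an Euler scheme, while the stationary ones are quadratic forms of size $n^{-1/2}$ after centring.

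Bootstrap innovations are discrete, so the Malliavin calculus of \cite{PVY} does not apply. At low frequencies we use correctors in the manner of \cite{TT,KY}. At high frequencies we use G\"otze's symmetrisation \cite{G79} and a conditioning argument as in \cite{GH}; see also \cite{G89} for expansions in functional limit theorems. Gains from parity are familiar for regular models \cite{BH,H}.

Section \ref{s2} fixes the notation and identifies the Euler scheme. Section \ref{s3} expresses the statistic through it. The Edgeworth expansion is stated in Section \ref{s4}, and Section \ref{s5} applies it to the two tests. The longer proofs are collected in Section \ref{s6}.

\section{Background}\label{s2}

\subsection{Definitions and notation}

We write $^\star$ for transposition and $|\cdot|$ for the Euclidean norm of vectors and matrices. For a polynomial $h$, $\|h\|$ is the norm of its vector of coefficients. The true model satisfies the following conditions.

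\begin{description}
\item[(A1)] The matrices $\alpha,\beta$ have rank $r$. The characteristic polynomial of \eqref{model} has $p-r$ roots equal to one, and its other roots lie outside the closed unit disc.
\item[(A2)] The law $P_0$ of $\ep_t$ is centred, has moments of all orders, and has a non-zero absolutely continuous component.
\end{description}

We normalise $\beta$ locally and collect the free coefficients of \eqref{model} in a vector $\vartheta$. For an innovation law $P$ we write $\Omega$ for its covariance and $\theta=(\vartheta,\mu)$, where $\mu$ lists the moments of $P$ from order two up to some finite order.

Let $\hat\vartheta_n$ be the Gaussian maximum likelihood estimator under rank $r$, and let $\hat P_n$ be the empirical law of its centred residuals. The bootstrap sample is generated from \eqref{model} with $(\hat\vartheta_n,\hat P_n)$ and the original initial values. The conditional $\nu$-quantile of its test statistic is $c_n^*(\nu)$. Any statistic that is undefined is set to zero.

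To cover the bootstrap we work uniformly over pairs $(\vartheta,P)$. Fix an integer $q\ge2$ and a small $c_0>0$. The next two conditions depend on an even integer $L$.

\begin{description}
\item[(B1)] $(\vartheta,\Omega)$ lies in a fixed small compact neighbourhood of its true value, $P$ is centred, and $\int|x|^LdP\le2\int|x|^LdP_0$.
\item[(B2)] $|\int e^{ih}dP|\le1-c_0\min(1,\|h\|^2)$ for all real polynomials $h$ of degree at most $q$ with $h(0)=0$ and $\|h\|\le n^L$.
\end{description}

An event holds \emph{with overwhelming probability} (w.o.p.) if, for any prescribed $N$, its complement has probability $O(n^{-N})$, uniformly under (B1), once $L$ is large enough.

\begin{lem}\label{laws}
Every vector $\mu$ close to the moment vector of $P_0$ is the moment vector of a centred law $P_\mu$ with $P_0/2\le P_\mu\le2P_0$. For small $c_0$, these laws satisfy (B1) and (B2) for all $n$ and $L$.
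\end{lem}

\begin{proof}
Choose a bounded set $S$ with $P_0(S)>0$ on which $P_0$ is absolutely continuous. The monomials are linearly independent in $L^2(S,P_0)$. Hence $dP_\mu=(1+1_Sh_\mu)dP_0$ has mass one, mean zero and the prescribed moments for a suitable small polynomial $h_\mu$.

Since $P_\mu\ge P_0/2$, it suffices to check (B2) for $P_0$. For small $\|h\|$ use Taylor's formula and $\mathrm{Var}\,h(\ep_1)\ge c\|h\|^2$. For other $h$, the modulus $|\int e^{ih}dP_0|$ is continuous and less than one. The contribution of the absolutely continuous component tends to zero as $\|h\|\to\infty$, by van der Corput's lemma \cite[Chapter VIII]{St}.
\end{proof}

\subsection{The product moments as an Euler scheme}

Put $\Gamma=\id-\sum_i\Gamma_i$. Choose a $p\times(p-r)$ matrix $\alpha_\perp$, smoothly in $(\vartheta,\Omega)$, with $\alpha_\perp^\star\alpha=0$ and $\alpha_\perp^\star\Omega\alpha_\perp=\id$. We use some standard consequences of (A1), which persist near the true parameter \cite[Chapters 4 and 5]{J95}.

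The matrix $(\beta,\Gamma^\star\alpha_\perp)$ is invertible. We can write $X_t=\mu_0+\mu_1t+\tilde X_t$, where $\tilde X$ solves \eqref{model} without deterministic terms and $\mu_0,\mu_1$ are smooth in $\vartheta$. Here $\mu_1=0$ in cases (i) and (ii), and $\mu_0=0$ in case (i). Replacing $X$ by $\tilde X$ changes neither $T_n$ nor the residuals. The vector $z_t=(\beta^\star\tilde X_t,\Delta\tilde X_t,\dots,\Delta\tilde X_{t-k+2})$ satisfies
\[
z_t=\Phi z_{t-1}+E\ep_t,\qquad \Delta\tilde X_t=\Pi z_{t-1}+\ep_t,
\]
where $\Phi$ has spectral radius less than one. We set $w_t=(\ep_t,z_{t-1})$ and write $\pi$ for the stationary expectation. The matrix $\pi(ww^\star)$ is positive definite.

The process $Z_t=\alpha_\perp^\star(\tilde X_t-\sum_i\Gamma_i\tilde X_{t-i})$ is an exact random walk with increments $\alpha_\perp^\star\ep_t$. Moreover $Z_{t-1}-\alpha_\perp^\star\Gamma\tilde X_{t-1}$ is a linear combination of the lagged differences. So $\tilde X_{t-1}$ may be replaced in all regressions by $(\beta^\star\tilde X_{t-1},Z_{t-1})$.

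Throughout,
\[
\eta=\pm n^{-1/2},
\]
and it is important that \emph{both signs are allowed}. Let $b_t=(\eta Z_{t-1},\tau_t)$, where $\tau_t$ is absent, $1$ or $(1,\eta^2(t-1))$ in the three cases. With sums running over $1\le t\le n$, define
\[
A=\eta\sum b_tw_t^\star,\qquad G=\eta^2\sum b_tb_t^\star .
\]
Put $W_t=\eta\sum_{s\le t}\ep_s$ and $Y_n=(W_n,W_n^{(0)},W_n^{(1)},\mathcal A_n,\mathcal G_n)$, where
\begin{gather*}
W_n^{(j)}=\eta^2\sum(\eta^2(t-1))^jW_{t-1},\qquad \mathcal G_n=\eta^2\sum W_{t-1}W_{t-1}^\star,\\
\mathcal A_n=\eta\sum(W_{t-1}\ep_t^\star-\ep_tW_{t-1}^\star).
\end{gather*}
We regard $\mathcal A_n$ and $\mathcal G_n$ as elements of the spaces of antisymmetric and symmetric matrices. Then $Y_n$ is the Euler scheme with step $1/n$ and increments $\eta\ep_t$ for the system
\begin{equation}\label{sde}
dW^{(j)}=s^jW\,ds,\qquad d\mathcal A=W\,dW^\star-dW\,W^\star,\qquad d\mathcal G=WW^\star ds,
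\end{equation}
where $W$ is a Brownian motion with covariance $\Omega$.

Let $\psi(w)$ list the monomials of degree two in $w$ and those of degree $3,\dots,q$ in $\ep$. We set
\[
M_n=\eta^2\sum(\psi(w_t)-\pi\psi),\qquad \zeta_n=\eta z_n,\qquad V_n=(Y_n,M_n,\zeta_n).
\]

\begin{lem}\label{poly}
The entries of $A$, $G$ and $\eta^2\sum w_tw_t^\star$ are polynomials in $(V_n,\eta)$. Their coefficients are smooth in $(\vartheta,\Omega)$ and do not depend on $n$ or on the sign of $\eta$.
\end{lem}

\begin{proof}
Since $\eta Z_t=\eta Z_0+\alpha_\perp^\star W_t$, only $A$ needs an argument. Its $\ep$-columns are covered by
\begin{align*}
2\eta\sum W_{t-1}\ep_t^\star&=\mathcal A_n+W_nW_n^\star-\eta^2\sum\ep_t\ep_t^\star,\\
\eta^3\sum(t-1)\ep_t&=(1-\eta^2)W_n-W_n^{(0)}.
\end{align*}
For the $z$-columns use $(\id-\Phi)z_{t-1}=E\ep_t-\Delta z_t$ and
\[
\eta\sum b_t\Delta z_t^\star=b_{n+1}\zeta_n^\star-\eta b_1z_0^\star-\eta\sum(b_{t+1}-b_t)z_t^\star .
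\]
The entries of $b_{t+1}-b_t$ are $\eta\alpha_\perp^\star\ep_t$, $0$ and $\eta^2$. So the last sum is expressed through $\eta^2\sum w_tw_t^\star$ and $\eta^3\sum z_t$. Finally, $(\id-\Phi)\sum z_t=E\sum\ep_t+\Phi(z_0-z_n)$.
\end{proof}

\section{Stochastic representation of the statistic}\label{s3}

Let $\mathbb G(Y)$ be the symmetric matrix with block rows $(\mathcal G,W^{(0)},W^{(1)})$, $(W^{(0)\star},1,\frac12)$ and $(W^{(1)\star},\frac12,\frac13)$. For a large constant $\kappa$ define the truncation sets
\[
\cK_R=\{(Y,M,\zeta,\eta):\ |Y|\le R,\ \mathbb G(Y)\ge R^{-1}\id,\ |M|+|\zeta|+|\eta|\le R^{-\kappa}\}.
\]
The smaller set $\cK_R^\circ$ is defined with the bounds $R/2$, $2R^{-1}$ and $R^{-\kappa}/2$. Points with $(M,\zeta,\eta)=0$ form the \emph{limit set}.

A smooth function of $(V,\eta,\theta)$ is \emph{regular} if there is a constant $c$ such that, for all large $R$, its derivatives of order $l$ are bounded on $\cK_R$ by $C_lR^{c(l+1)}$. Increasing $\kappa$ preserves this property, with the same $c$. A statistic is regular if it equals one and the same regular function of $(V_n,\eta,\theta)$ whenever $(V_n,\eta)\in\cK_R$, for both signs of $\eta$.

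\begin{prop}\label{rep}
If $\kappa$ is large enough, the following hold.
\begin{itemize}
\item[(i)] $T_n$ is regular, say $T_n=H(V_n,\eta,\theta)$.
\item[(ii)] For each $x_0>0$ and all large $R$ we have $|\nabla_YH|\ge R^{-4}$ on $\cK_R\cap\{|H|\ge x_0\}$.
\item[(iii)] $\hat\vartheta_n$ is regular and equals $\vartheta$ on the limit set. The residuals have the form $\ep_t-\Theta(z_{t-1},b_t)$, where the matrix $\Theta$ is a regular function of $(V_n,\eta,\theta)$ that vanishes on the limit set.
\end{itemize}
\end{prop}

\begin{lem}\label{trunc}
Under (B1), the variables $Y_n$ and $\sqrt n(M_n,\zeta_n)$ are bounded in $L^j$ for any given $j$, if $L$ is large. For $0<\gamma<1/(4\kappa)$ and $n^\gamma\le R\le n^{1/(4\kappa)}$ we have $(V_n,\eta)\in\cK_R^\circ$ w.o.p.
\end{lem}

\section{Edgeworth expansion}\label{s4}

\subsection{Smooth test functions and non-degeneracy}

The first result expands the law of $V_n$ against smooth functions.

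\begin{prop}\label{smooth}
There are linear functionals $a_j(\theta;\cdot)$, $j\ge0$, each involving finitely many moments of $P$, with the following property. For every $N$ there are $l$ and $L$ such that, uniformly under (B1),
\[
\Big|\E g(V_n,\eta)-\sum_{j<N}a_j(\theta;g)\eta^j\Big|\le C\|g\|_{C^l}|\eta|^N
\]
for all $g\in C_b^\infty$ and both signs of $\eta$. Each $a_j(\theta;g)$ is smooth in $\theta$, and each of its derivatives is bounded by a constant times some $C^{l'}$-norm of $g$.
\end{prop}

The second result replaces the non-degeneracy of a Malliavin matrix. It requires no non-degeneracy of $(M_n,\zeta_n)$. We write $\xi_Y$ for the part of a frequency $\xi$ that is dual to $Y$.

\begin{prop}\label{cf}
For all $\gamma,K,N>0$ there is $L$ such that, uniformly under (B1) and (B2),
\[
|\E e^{i\xi\cdot V_n}|\le Cn^{-N}\qquad\text{if }|\xi_Y|\ge n^\gamma\text{ and }|\xi|\le\min(n^K,n^{1/4}|\xi_Y|).
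\]
\end{prop}

\subsection{The main result}

\begin{theo}\label{main}
Assume (A1) and (A2). Let $\mathcal I\subset\R\setminus\{0\}$ be a compact interval and let $N\ge1$.
\begin{itemize}
\item[(i)] $F$ is smooth on $\mathcal I$. There are $L$, a neighbourhood $\mathcal N$ of the true $\theta$ (with finitely many moments), and smooth functions $F_j$ on $\mathcal I\times\mathcal N$ such that
\[
\sup_{x\in\mathcal I}\Big|\PP(T_n\le x)-F(x)-\sum_{j=1}^{N-1}n^{-j}F_j(x;\theta)\Big|\le Cn^{-N},
\]
uniformly over all $(\vartheta,P)$ with $\theta\in\mathcal N$ that satisfy (B1) and (B2) with $q=2$.
\item[(ii)] Let $q$ be arbitrary and let $\Upsilon_n$ be a regular statistic. Under the true model, $\PP(T_n-\Upsilon_n/n\le x)$ also has an expansion in integer powers of $1/n$, with remainder $O(n^{-N})$ uniformly on $\mathcal I$.
\end{itemize}
\end{theo}

By Lemma \ref{laws}, part (i) applies to the true model and gives \eqref{intro1}.

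\section{Applications}\label{s5}

\subsection{Accuracy of the bootstrap}

\begin{theo}\label{boot}
Assume (A1) and (A2). Let $c\ne0$ satisfy $\nu:=F(c)\in(0,1)$. Then, for every $\delta>0$,
\[
\PP(T_n\le c)=\nu+n^{-1}F_1(c;\theta)+O(n^{-2}),\qquad \PP(T_n\le c_n^*(\nu))=\nu+O(n^{-2+\delta}).
\]
\end{theo}

The theorem concerns a fixed parameter satisfying (A1) and the exact bootstrap quantile. We do not know whether $\delta$ can be removed.

\subsection{The asymptotic test has error of order $1/n$}

We compute the dependence of $F_1$ on the dynamics in a simple model. As in \cite{PVY}, we expand the statistic to second order and average over the conditionally Gaussian part.

Take $p=2$, $r=k=1$, case (i), and $X_t=(Z_t,z_t)$ with $X_0=0$ and
\[
\Delta Z_t=e_t,\qquad z_t=\varphi z_{t-1}+u_t,\qquad|\varphi|<1,
\]
where all $e_t,u_t$ are independent standard normal variables. Let $F_1^0$ be the coefficient of $1/n$ for the trace statistic of $Z$ alone, with $p=k=1$ and $r=0$. For a standard Brownian motion $B$ put $A_\infty=(B_1^2-1)/2$ and $G_\infty=\int_0^1B_s^2ds$.

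\begin{prop}\label{example}
On $(0,\infty)$ we have
\[
F_1(x;\varphi)=F_1^0(x)+\frac{2\varphi}{1-\varphi}h(x),\qquad h(x)\,dx=\E\Big[\frac{A_\infty(A_\infty+1)}{G_\infty};\ \frac{A_\infty^2}{G_\infty}\in dx\Big],
\]
and $\int_0^\infty h(x)dx<0$. In particular there is a non-empty open set of critical values $c$ such that $F_1(c;\varphi)\neq0$ for all $\varphi$ with at most one exception.
\end{prop}

\section{Proofs}\label{s6}

The letters $c,C$ denote positive constants whose value may vary, except that $c$ is the critical value in Section \ref{pboot}. The Berry--Esseen theorem and Esseen's concentration inequality are used as in \cite{Pe}.

\subsection{Proof of Proposition \ref{rep}}

By Lemma \ref{poly}, the Gram matrix of $(w_t,b_t)$,
\[
\mathbb S=\begin{pmatrix}\eta^2\sum w_tw_t^\star&\eta A^\star\\ \eta A&G\end{pmatrix},
\]
is polynomial in $(V_n,\eta)$. For $\kappa\ge4$ and large $R$ we have $\mathbb S\ge cR^{-1}\id$ on $\cK_R$. All partial product moments are therefore rational functions with denominators at least $R^{-C}$, and so they are regular.

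(i) Let $z^1_{t-1}=\beta^\star\tilde X_{t-1}$, and let $b_t^1$ be $b_t$ without the entry $d_t$. Denote by $S_{00},S_{01},S_{11}$ the product moments of $\Delta\tilde X_t$ and $(z^1_{t-1},b^1_t)$, corrected for $d_t$ and the lagged differences. The $\lambda_i$ are the eigenvalues of $S_{00}^{-1}Q$, where $Q=S_{01}S_{11}^{-1}S_{10}$. Regressing first on $z^1$ and then on $b^1$ gives
\[
Q=Q_1+\eta^2Q_2,\qquad Q_2=\hat A^\star\hat G^{-1}\hat A .
\]
Here $Q_1$ is the part explained by $z^1$ and has rank at most $r$. The matrices $\hat G$ and $\eta\hat A$ are the product moments of $b^1$ with $b^1$ and with $\ep$, corrected for $z$ and $d$. At $\eta=0$ the matrix $\mathbb S$ is block diagonal, so the rational function $\eta\hat A$ vanishes there. Hence $\hat A$ is regular.

On the limit set $Q_1=\alpha\Sigma\alpha^\star$ and $S_{00}=Q_1+\Omega$, with $\Sigma>0$ depending only on $\theta$. Thus $r$ eigenvalues lie in $(0,1)$ and the others are zero. Near this pair of matrices,
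\[
f(S,Q)=-\sum_{i>r}\log(1-\lambda_i(S^{-1}Q))
\]
is smooth, and it vanishes when $Q$ has rank $r$. For large $\kappa$, the pairs $(S_{00},Q_1+s\eta^2Q_2)$, $s\in[0,1]$, stay in this neighbourhood on $\cK_R$. Therefore
\[
T_n=\eta^{-2}f(S_{00},Q_1+\eta^2Q_2)=\int_0^1\partial_Qf(S_{00},Q_1+s\eta^2Q_2)[Q_2]\,ds
\]
is regular. First order perturbation of the zero eigenvalue shows that its value on the limit set is $H_0=\tr(\alpha_\perp^\star Q_2\alpha_\perp)$.

For the Dickey--Fuller statistic take $\alpha_\perp>0$, and note that $\Gamma>0$ by (A1). Define $\hat A,\hat G$ with $\eta Z_{t-1}$ in place of $b_t^1$, corrected for $z$ and $\tau$. Then $T_n=\hat A/(\hat\sigma\hat G^{1/2})$ for both signs of $\eta$, where $\hat\sigma^2$ is the residual variance. This is regular, and $H_0=\hat A\alpha_\perp\hat G^{-1/2}$.

(ii) By regularity, $|H-H_0|+|\nabla_YH-\nabla_YH_0|\le CR^{C-\kappa}$ on $\cK_R$, with an exponent $C$ that does not depend on $\kappa$. So it suffices to show $|\nabla_YH_0|\ge cR^{-3}$ when $|H_0|\ge x_0/2$. For the Dickey--Fuller statistic this follows by differentiating in $\mathcal G$.

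For the trace statistic put $\Psi=\hat G^{-1}\hat A\alpha_\perp$. Let $\Psi_Z$ be its rows belonging to $Z$, and let $\Psi_D$ be its last row in cases (ii) and (iii). We have
\[
H_0=\tr(\Psi^\star\hat G\Psi),\qquad dH_0=2\tr(\Psi^\star d\hat A\,\alpha_\perp)-\tr(\Psi^\star d\hat G\,\Psi).
\]
The first identity gives $|\Psi|\ge cR^{-1/2}$. Varying $\mathcal G$ so that $\alpha_\perp^\star d\mathcal G\,\alpha_\perp=\id$ gives $dH_0=-|\Psi_Z|^2$. This settles case (i), and the other cases when $|\Psi_Z|\ge c'R^{-3/2}$.

Otherwise, with $c'$ small, $|\Psi_D|\ge cR^{-1/2}$. The last row of $\hat A$ is $W^\star$ in case (ii) and $(W/2-W^{(0)})^\star$ in case (iii). Vary $W$ so that $\alpha_\perp^\star dW$ is the unit vector parallel to $\Psi_D^\star$. Then $d\hat G=0$ and the other rows of $d\hat A$ are $O(R)$. Hence $dH_0\ge|\Psi_D|-CR|\Psi_Z|\ge cR^{-1/2}$.

(iii) The reduced rank estimator of the coefficient of $(z^1,b^1)$ is $\mathcal PS_{01}S_{11}^{-1}$, where $\mathcal P$ is the spectral projection of $QS_{00}^{-1}$ for its $r$ largest eigenvalues. The remaining coefficients are found by least squares. By the spectral gap all of them are regular. On the limit set $\mathcal P\alpha=\alpha$, so the coefficient of $(z_{t-1},b_t)$ is $(\Pi,0)$. The return to the original regressors is an affine map, polynomial in $\eta$. The normalised factorisation of a matrix of rank $r$ is smooth. This proves (iii). \qed

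\subsection{Proof of Lemma \ref{trunc}}

The bounds for $Y_n$ and $z_n$ follow from Burkholder's inequality. For $M_n$, solve the Poisson equation of the chain $z$ for the polynomial $\E\psi(\ep,z)-\pi\psi$; the solution is a polynomial, see Section \ref{psmooth}. This writes $nM_n$ as a martingale plus two boundary terms. By Markov's inequality, it remains to bound $\mathbb G(Y_n)$ from below.

Up to $O(1/n)$, $\mathbb G(Y_n)$ is the Gram matrix of $(W_{t-1},1,\eta^2(t-1))$. Let $\mathcal G^\perp$ be the Gram matrix of $W_{t-1}$ after removal of a linear trend. By block inversion it suffices to show $\mathcal G^\perp\ge n^{-2\epsilon}\id/2$ w.o.p., for each small $\epsilon>0$.

Split $\{1,\dots,n\}$ into a fixed number $m$ of blocks of comparable length. Let $h_j$ be the discrete orthogonal polynomial of degree two on block $j$, with $n^{-1}\sum h_j(t)^2=1$. Put $\ell_j=n^{-1}\sum h_j(t)W_{t-1}$. Bessel's inequality gives $\mathcal G^\perp\ge\sum_j\ell_j\ell_j^\star$. Since $\sum h_j(t)=0$, the vector $\ell_j$ depends only on the innovations in block $j$. It is a linear form with coefficients $O(n^{-1/2})$ and covariance bounded below.

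For a unit vector $a$, independence and the Berry--Esseen theorem give
\[
\PP(a^\star\mathcal G^\perp a\le n^{-2\epsilon})\le C_mn^{-\epsilon m}.
\]
On $\{|\mathcal G^\perp|\le n\}$ it is enough to consider $a$ in a net of cardinality $O(n^{2p})$. Taking $m$ large completes the proof. \qed

\subsection{Proof of Proposition \ref{smooth}}\label{psmooth}

Let $y_t$ consist of $\eta^2t$ and the partial sums up to time $t$ that define $Y_n$ and $M_n$. Then $y_0=0$ and
\[
y_t=y_{t-1}+\eta f_1(y_{t-1},\ep_t)+\eta^2f_2(y_{t-1},w_t),
\]
where $f_1,f_2$ are polynomials and $f_1$ is linear in $\ep$. The moments of $(y_t,z_t)$ are bounded uniformly in $t\le n$.

Let $\mathcal C$ be the space of polynomials in $z$ whose coefficients are smooth functions of $y$ with all derivatives of polynomial growth. By Taylor's formula, the transition operator of $(y_t,z_t)$ satisfies
\[
P_\eta=\sum_{i\le j}\eta^iL_i+O(|\eta|^{j+1})\quad\text{on }\mathcal C,
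\]
where $L_i$ maps $\mathcal C$ to itself and the error has polynomial growth in $(y,z)$.

Here $L_0$ is the transition operator of $z$. On polynomials of bounded degree it is block triangular, with diagonal blocks $1$ and symmetric tensor powers of $\Phi$. So $L_0^t\to\pi$ geometrically, and $\id-L_0$ is invertible on $\ker\pi$.

On functions of $y$ alone, $L_1=0$, and $\mathcal L=\pi L_2$ is the generator of \eqref{sde} with $M$ held constant. The flow of \eqref{sde} is polynomial in the initial point, with coefficients that have all moments. Hence $e^{\sigma\mathcal L}$ preserves the smooth functions with derivatives of polynomial growth, and it depends smoothly on $\Omega$.

Expand $g(Y,M,\eta z,\eta)$ in powers of $\eta$, with coefficients $g_j\in\mathcal C$. We construct $u_j(\sigma)\in\mathcal C$, smooth in $\sigma\in[0,1]$, and $v_j(t)\in\mathcal C$, geometrically decaying in $t\in\mathbb N$, such that
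\begin{gather}
(\id-L_0)u_j=r_j:=\sum_{i\ge1}L_iu_{j-i}-\sum_{l\ge1}\frac{\partial_\sigma^lu_{j-2l}}{l!},\label{outer}\\
v_j(t+1)=L_0v_j(t)+\sum_{i\ge1}L_iv_{j-i}(t),\qquad v_j(0)=g_j-u_j(0).\label{inner}
\end{gather}
Terms with a negative index are zero. Write $\bar u_j=\pi u_j$ and $\tilde u_j=u_j-\bar u_j$, and start with $\tilde u_0=0$ and $r_0=r_1=0$.

Suppose that $u_i,v_i$ for $i<j$ and $\tilde u_j$ are known, and that $\pi r_{j+1}=0$. Since $L_1\bar u_j=0$, the function $r_{j+1}$ is known, and \eqref{outer} determines $\tilde u_{j+1}$. The condition $\pi r_{j+2}=0$ now reads
\[
\partial_\sigma\bar u_j=\mathcal L\bar u_j+\text{known terms},
\]
which Duhamel's formula solves for any $\bar u_j(0)$. The solution of \eqref{inner} converges geometrically to
\[
\pi g_j-\bar u_j(0)+\sum_{t\ge0}\sum_{i\ge1}\pi L_iv_{j-i}(t).
\]
We choose $\bar u_j(0)$ so that this limit is zero. This completes the induction. Each step is linear in $g$ and smooth in $\theta$, and uses finitely many derivatives of $g$ and finitely many moments of $P$.

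Put $h_t=\sum_{j\le N+1}\eta^j(u_j(\eta^2t)+v_j(t))$. By \eqref{outer} and \eqref{inner}, both $P_\eta h_t-h_{t+1}$ and $h_0-g$ are bounded by $C\|g\|_{C^l}|\eta|^{N+2}$ times a polynomial in $|y|+|z|$. Telescoping over $n=\eta^{-2}$ steps yields
\[
\E g(V_n,\eta)=h_n(0,z_0)+O(\|g\|_{C^l}|\eta|^N).
\]
The terms $v_j(n)$ are exponentially small. The claim follows with $a_j(\theta;g)=u_j(1)(0,z_0)$. The sign of $\eta$ played no role. \qed

\subsection{Proof of Proposition \ref{cf}}

We may assume $\gamma\le1/4$, and we put $\epsilon=\gamma/4$. In $M_n$ and $\zeta_n$, truncate the moving average representation of $z_t$ after $\log^2n$ lags. This changes $\xi\cdot V_n$ in $L^1$ by less than any power of $1/n$. The part of the phase coming from $(M_n,\zeta_n)$ is then a sum of \emph{local} terms, each involving at most $2+\log^2n$ consecutive innovations.

The rest of the phase is
\[
\xi_Y\cdot Y_n=\eta\sum_ta(t/n)\cdot\ep_t+\eta^2\sum_{s<t}\ep_s^\star\big[\Lambda+2U(1-t/n)\big]\ep_t+\eta^2\sum_t(1-t/n)\ep_t^\star U\ep_t .
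\]
Here $\Lambda$ is antisymmetric, $U$ is symmetric, and $a$ is a vector of polynomials of degree at most two. With $\Lambda_*=|\Lambda|+|U|$, the sum $\|a\|+\Lambda_*$ is comparable to $|\xi_Y|$.

\medskip\noindent\emph{Case 1: $\Lambda_*\ge n^\epsilon$.} Fix $m$ and choose intervals $J_1<I_1<\dots<J_m<I_m$ in $\{1,\dots,n\}$, with lengths and gaps of order $n/m$. Let $I$ and $J$ be their unions. Condition on the innovations outside $I\cup J$. No local term involves both $I$ and $J$. So the phase is a function of $\ep_I$, plus a function of $\ep_J$, plus $\sum_{s\in I,t\in J}\ep_s^\star k(s,t)\ep_t$, where
\[
k(s,t)=\begin{cases}\eta^2[\Lambda+2U(1-t/n)],&s<t,\\ \eta^2[-\Lambda+2U(1-s/n)],&s>t.\end{cases}
\]
Apply the Cauchy--Schwarz inequality in $\ep_I$ and expand the square with an independent copy $\ep'_J$. Writing $\tilde\ep=\ep-\ep'$ and $\chi$ for the characteristic function of $P$, we get
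\begin{equation}\label{weyl}
|\E e^{i\,\mathrm{phase}}|^2\le\E\prod_{s\in I}|\chi(c_s)|,\qquad c_s=\sum_{t\in J}k(s,t)\tilde\ep_t .
\end{equation}

Let $s_j$ be the left endpoint of $I_j$. For $j\ge2$,
\[
\frac{c_{s_j}-c_{s_{j-1}}}{\eta}=2\eta\sum_{t\in J_j}\Big[-\Lambda+U\frac{t-s_j}{n}\Big]\tilde\ep_t+\text{a function of }(\tilde\ep_t)_{t\in J_1\cup\dots\cup J_{j-1}} .
\]
Antisymmetric and symmetric matrices are orthogonal. So some coordinate of the sum over $J_j$ has variance at least $c_m\Lambda_*^2$, while its coefficients are $O(|\eta|\Lambda_*)$. By the Berry--Esseen theorem, the left side has norm at most $\Lambda_*^{1/2}$ with conditional probability at most $C_mn^{-\epsilon/2}$, given the earlier blocks. Hence, outside an event of probability $O(n^{-\epsilon(m-1)/2})$, there is $j$ with $|c_{s_j}|\ge|\eta|\Lambda_*^{1/2}/2$.

The map $s\mapsto c_s$ is affine on $I_j$. Thus $|c_s|\ge c|\eta|\Lambda_*^{1/2}$ for a fixed proportion of the points of $I_j$. Also $\max_s|c_s|\le n^{K+1}$ w.o.p. By (B2) the product in \eqref{weyl} is then at most $\exp(-c_mn^\epsilon)$. Taking $m$ large settles this case.

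\medskip\noindent\emph{Case 2: $\Lambda_*<n^\epsilon$.} Now $\|a\|\ge c|\xi_Y|$. Choose a set $S\subset[n/4,3n/4]$ of $\lfloor n^{1-2\epsilon}\rfloor$ sites, spaced $\lceil n^\epsilon\rceil$ apart, on which $|a(s/n)|\ge c|\xi_Y|$. Condition on the innovations outside $S$. Each local term involves at most one site of $S$. So the phase equals
\[
\text{constant}+\sum_{s\in S}h_s(\ep_s)+Q_S,
\]
where $h_s$ is a polynomial of degree at most $q$ with $h_s(0)=0$, and $Q_S$ is the part of the double sum with both indices in $S$.

W.o.p.\ we have $\|h_s\|\le n^{K+1}$ for all $s\in S$, and the linear coefficient of $h_s$ is
\[
\eta a(s/n)+O(|\eta|\Lambda_*n^\epsilon)+O(\eta^2|\xi|n^\epsilon).
\]
Both error terms are $o(|\eta||\xi_Y|)$, so $\|h_s\|\ge cn^{\gamma-1/2}$. By (B2), $|\int e^{ih_s}dP|\le1-cn^{2\gamma-1}$.

Burkholder's inequality gives $\|Q_S\|_{L^m}\le C_m\Lambda_*|S|/n\le C_mn^{-\epsilon}$. Replace $e^{iQ_S}$ by its Taylor polynomial of degree $m-1$, at a cost $O(n^{-\epsilon m})$. This polynomial is a sum of $n^{O(m)}$ monomials with bounded coefficients, each involving at most $2m$ sites. By independence of the remaining sites, each monomial contributes at most
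\[
C_m(1-cn^{2\gamma-1})^{|S|-2m}\le C_m\exp(-cn^{2\gamma-2\epsilon}).
\]
Taking $m$ large completes the proof. \qed

\subsection{Proof of Theorem \ref{main}}

We treat both parts together. In part (ii) we replace $H$ by $H-\eta^2\Upsilon$ and write $T_n$ for the modified statistic. After increasing $\kappa$, Proposition \ref{rep}(ii) still holds. Let $\gamma_0\le1/(4\kappa)$ be a small constant, depending only on the regularity exponents. Fix $N$ and $\gamma\in(0,\gamma_0)$, and let $n^\gamma\le R\le n^{\gamma_0}$. In Steps 1 and 2, $L$ is large in terms of $N$ and $\gamma$.

Choose a smooth $\chi_R$ with values in $[0,1]$, equal to one on $\cK_R^\circ$, supported in $\cK_R$, and with derivatives of order $l$ bounded by $C_lR^{\kappa l}$. Choose $\omega\in C_c^\infty(\R\setminus\{0\})$ with values in $[0,1]$ and equal to one near $\mathcal I$.

\medskip\noindent\emph{Step 1: high frequencies.} Let $\mathsf m$ be the law of $H(V_n,\eta,\theta)$ weighted by $\chi_R\,\omega(H)$. We claim that, for a constant $c_1$ independent of $N$ and $\gamma$,
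\begin{equation}\label{high}
|\hat{\mathsf m}(u)|\le Cn^{-N-1}\qquad\text{for }R^{c_1}\le|u|\le2n^{N+1}.
\end{equation}
Put $g_u=\chi_R\,\omega(H)e^{iuH}$, viewed as a function of $v\in\R^d$, where $d$ is the dimension of $V_n$. Then
\[
\hat{\mathsf m}(u)=(2\pi)^{-d}\int\hat g_u(\xi)\,\E e^{i\xi\cdot V_n}d\xi .
\]
On the support of $g_u$ we have $|\nabla_YH|\ge R^{-4}$ and $|\nabla H|\le R^{c_2}/2$. Consider
\[
\mathcal D=\{\xi:\ |\xi_Y|\ge|u|R^{-4}/2,\ |\xi|\le|u|R^{c_2}\}.
\]
For $\xi\notin\mathcal D$, the gradient of $uH-\xi\cdot v$ has norm at least $(|u|+|\xi|)R^{-C}$. By regularity, each integration by parts in $\hat g_u(\xi)$ gains a factor $R^{c_3}/(|u|+|\xi|)$, with $c_3$ independent of the number of integrations. Take $c_1=\max(2c_3,6)$. Since $|u|\ge n^\gamma$, the integral over the complement of $\mathcal D$ is smaller than any power of $1/n$.

On $\mathcal D$, Proposition \ref{cf} applies if $\gamma_0$ is small. Both $\hat g_u$ and the volume of $\mathcal D$ are polynomially bounded in $n$. This proves \eqref{high}.

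\medskip\noindent\emph{Step 2: smoothing.} Let $\varrho$ be the primitive, vanishing at $-\infty$, of a real Schwartz function whose Fourier transform is one on $[-1,1]$ and zero outside $[-2,2]$. The Fourier transform of $\varrho(n^{N+1}\cdot)-\varrho(R^{c_1}\cdot)$ is $O(1/|u|)$ and is supported in the range of \eqref{high}. Moreover, Esseen's concentration inequality and \eqref{high} show that every interval of length $n^{-N-1}$ has $\mathsf m$-measure $O(n^{-N})$; here we take $c_1\gamma_0\le1$. As $|\varrho(y)-1_{\{y\ge0\}}|\le C(1+|y|)^{-2}$, we obtain
\[
\mathsf m((-\infty,x])=\int\varrho(R^{c_1}(x-y))\,\mathsf m(dy)+O(n^{-N}).
\]
Together with Lemma \ref{trunc} this gives $\PP(T_n\le x)=\E g_R(V_n,\eta)+O(n^{-N})$, where
\[
g_R=\chi_R\big[(1-\omega(H))1_{\{H\le x\}}+\omega(H)\varrho(R^{c_1}(x-H))\big].
\]
For $x\in\mathcal I$ this function is smooth in $(v,\eta,x,\theta)$, and each derivative is bounded by a power of $R$.

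\medskip\noindent\emph{Step 3: parity.} Apply Proposition \ref{smooth} to $g_R$, with $2N$ in place of $N$. The probability $\PP(T_n\le x)$ does not depend on the sign of $\eta$. Averaging over the two signs removes all odd powers:
\begin{equation}\label{withR}
\PP(T_n\le x)=\sum_{j<N}F_j^R(x;\theta)n^{-j}+O(R^{C_N}n^{-N}),\qquad F_j^R=a_{2j}(\theta;g_R).
\end{equation}
The exponent $C_N$ does not depend on $\gamma$.

\medskip\noindent\emph{Step 4: removal of the truncation.} For each $\theta$ near the true value, use the law $P_\mu$ of Lemma \ref{laws}, for which \eqref{withR} holds with every $N$ and $\gamma$. Fix $j$ and a large $m$, and put $n_0=\lceil R^m\rceil$. Apply \eqref{withR} with $N=j+1$, for $R$ and for $2R$, at $n=n_0,2n_0,\dots,Nn_0$. Subtracting and inverting a fixed Vandermonde matrix gives
\[
\sup_{x,\theta}|F_j^{2R}-F_j^R|\le C_mR^{C_{j+1}-m}.
\]
So along dyadic $R$ the functions $F_j^R$ converge to a limit $F_j$ faster than any power of $1/R$. Their $C^l$-norms in $(x,\theta)$ grow at most polynomially in $R$. By the interpolation inequality between $C^l$-norms, applied on slightly larger sets, the convergence holds in every $C^l$. Hence $F_j$ is smooth.

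Finally, use \eqref{withR} with $N+1$ in place of $N$ and a dyadic $R\in[n^\gamma,2n^\gamma]$, where $\gamma C_{N+1}\le1$. This gives the asserted expansion, uniformly under (B1) and (B2). In part (i), the first order limit theorem identifies $F_0$ with $F$. In part (ii) the same argument is run at the true $\theta$ only. \qed

\subsection{Proof of Theorem \ref{boot}}\label{pboot}

The first statement is Theorem \ref{main}(i). For the second, let $\delta>0$ be small. All probabilities refer to the true model.

\medskip\noindent\emph{Step 1: the estimated parameter.} Use Proposition \ref{rep}(iii), Lemma \ref{trunc} with $R$ a small power of $n$, and the mean value theorem. With $x_t=(z_{t-1},b_t,1)$, the centred residuals are $\hat\ep_t=\ep_t-\Theta_nx_t$, and w.o.p.
\[
|\hat\vartheta_n-\vartheta|+|\Theta_n|\le n^{-1/2+\delta},\qquad\max_t(|\ep_t|+|x_t|)\le n^\delta .
\]
Let $h$ be a monomial. The sum $\sum(\nabla h(\ep_t)-\E\nabla h(\ep_1))x_t^\star$ is a martingale, and it is $O(n^{1/2+\delta})$ w.o.p. Since the $\hat\ep_t$ are centred, $n^{-1}\sum\Theta_nx_t=\eta W_n$. Taylor's formula therefore gives, w.o.p.,
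\begin{equation}\label{mom}
\frac1n\sum h(\hat\ep_t)=\frac1n\sum h(\ep_t)-\E\nabla h(\ep_1)\cdot\eta W_n+O(n^{-1+C\delta}).
\end{equation}
In particular $(\hat\vartheta_n,\hat P_n)$ satisfies (B1) w.o.p.

Let $\hat\theta_n$ be its parameter, with the moments on which $F_1$ depends, and let $q$ be their highest order. By \eqref{mom}, $\hat\theta_n=\tilde\theta_n+O(n^{-1+C\delta})$ w.o.p., where $\tilde\theta_n$ is a regular statistic and $|\tilde\theta_n-\theta|\le n^{-1/2+C\delta}$ w.o.p.

\medskip\noindent\emph{Step 2: $\hat P_n$ satisfies (B2) for quadratic polynomials w.o.p.} For $\|h\|\le c'$, with $c'$ small, this follows from Taylor's formula, because the moments of $\hat P_n$ are close to those of $P_0$.

Now fix $h$ with $c'\le\|h\|\le n^L$ and a non-random matrix $\Theta$ with $|\Theta|\le n^{-1/3}$. The vector $x_t$ is predictable. On $\{|x_t|\le n^\delta\}$, the non-constant part of $h(\cdot-\Theta x_t)$ has norm at least $c'/2$. By Lemma \ref{laws}, the conditional mean of $e^{ih(\ep_t-\Theta x_t)}$ then has modulus at most $1-2c''$, for some $c''>0$. The Azuma--Hoeffding inequality shows that
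\[
\Big|\frac1n\sum e^{ih(\ep_t-\Theta x_t)}1_{\{|x_t|\le n^\delta\}}\Big|\le1-c''
\]
outside an event of exponentially small probability. On the event of Step 1, the left side is Lipschitz in $(h,\Theta)$ with a constant polynomial in $n$. A union bound over a net of polynomial size makes the estimate uniform, with $c''/2$ in place of $c''$. We may then put $\Theta=\Theta_n$, and (B2) follows if $c_0$ is small.

\medskip\noindent\emph{Step 3: $F'(c)>0$.} The limit of $T_n$ is $H_0(Y)$, where $Y$ is the solution of \eqref{sde} at time one. Let $\widetilde W$ be an independent copy of $W$, and let $Y(s)$ be driven by $W\cos s+\widetilde W\sin s$. Then $Y(s)$ is a trigonometric polynomial in $s$. Almost surely $\mathbb G(Y(s))>0$ for all $s$, because $1$, the time variable and the coordinates of $W,\widetilde W$ are linearly independent functions. So $s\mapsto H_0(Y(s))$ is smooth, with marginal law $F$ and independent values at $0$ and $\pi/2$.

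Since $0<F(c)<1$ and $F$ is continuous at $c$, there are $\epsilon_0,C>0$ such that, with positive probability, this path passes from below $c-\epsilon_0$ to above $c+\epsilon_0$ and has Lipschitz constant at most $C$. It then spends time at least $2\epsilon/C$ in $(c-\epsilon,c+\epsilon)$, for every $\epsilon<\epsilon_0$. By Fubini's theorem, $F(c+\epsilon)-F(c-\epsilon)$ is at least a constant times $\epsilon$.

\medskip\noindent\emph{Step 4: conclusion.} By Steps 1 and 2, Theorem \ref{main}(i) with $N=2$ applies to the bootstrap model w.o.p. Put $\upsilon(\cdot)=-F_1(c;\cdot)/F'(c)$. Inverting the expansion gives $c_n^*(\nu)=c+\upsilon(\hat\theta_n)/n+O(n^{-2})$. Hence, w.o.p.,
\begin{equation}\label{quant}
c_n^*(\nu)=c+\Upsilon_n/n+O(n^{-2+C\delta}),\qquad\Upsilon_n=\upsilon(\theta)+\nabla\upsilon(\theta)\cdot(\tilde\theta_n-\theta).
\end{equation}
We have $|\Upsilon_n-\upsilon(\theta)|\le n^{-1/2+C\delta}$ w.o.p. So Theorem \ref{main}(i) gives, uniformly for $x$ near $c$,
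\begin{equation}\label{last}
\PP(T_n-\Upsilon_n/n\le x)=F(x)+n^{-1}\big(F_1(x;\theta)+\upsilon(\theta)F'(x)\big)+O(n^{-3/2+C\delta}).
\end{equation}
But $\Upsilon_n$ is regular. By Theorem \ref{main}(ii), the left side has an expansion in integer powers of $1/n$. The remainder in \eqref{last} is therefore $O(n^{-2})$, uniformly in $x$. The coefficient of $n^{-1}$ vanishes at $x=c$. Evaluating \eqref{last} at $x=c\pm n^{-2+C'\delta}$, with $C'$ large, and using \eqref{quant} proves the theorem, as $\delta$ was arbitrary. \qed

\subsection{Proof of Proposition \ref{example}}

Put $s=(1-\varphi^2)^{-1/2}$ and $a=(1-\varphi)s$, and define
\begin{gather*}
A_n=\frac1n\sum Z_{t-1}e_t,\qquad G_n=\frac1{n^2}\sum Z_{t-1}^2,\\
U_0=\frac1{\sqrt n}\sum e_tu_t,\qquad U_1=\frac1{s\sqrt n}\sum e_tz_{t-1}.
\end{gather*}
Orthonormalise the regressors $(Z_{t-1})$ and $(z_{t-1})$ in $\R^n$, in this order. Let $K_{ij}$ be the inner product of the $i$th coordinate of $\Delta X$ with the $j$th basis vector, and let $S=n^{-1}\sum\Delta X_t\Delta X_t^\star$. Then
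\[
n\lambda_2=\min_v\frac{(K_{11}+vK_{21})^2+(K_{12}+vK_{22})^2}{S_{11}+2vS_{12}+v^2S_{22}} .
\]
Using summation by parts for $K_{21}$, we have exactly
\[
K_{11}=\frac{A_n}{\sqrt{G_n}},\qquad K_{21}=\frac{n^{-1/2}Z_nz_n-\varphi sU_1-U_0}{\sqrt{nG_n}},\qquad S_{12}=\frac{U_0-aU_1}{\sqrt n}.
\]
W.o.p., and up to errors $O(n^{-1/2+\delta})$, we also have $K_{12}=U_1$, $K_{22}/\sqrt n=-a$, $S_{11}=1$ and $S_{22}=1+a^2$.

Take $v=-K_{12}/K_{22}+y$. The second square in the numerator is then of order $ny^2$, so the minimiser has $|y|\le n^{-1/2+C\delta}$. In this range the other terms change the ratio by $O(|y|n^{-1/2+C\delta})$. Thus $y=0$ gives the minimum up to $O(n^{-2+C\delta})$.

The trace statistic of $Z$ alone is $T_n^0=-n\log(1-K_{11}^2/(nS_{11}))$. We obtain $T_n=T_n^0+\Xi_n/n+O(n^{-3/2+C\delta})$ w.o.p., where
\[
\Xi_n=\frac{2A_nU_1}{aG_n}\big(n^{-1/2}Z_nz_n-\varphi sU_1-U_0\big)-\frac{A_n^2}{G_n}\Big(\frac{2U_0U_1}{a}+(a^{-2}-1)U_1^2\Big).
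\]
Given $(e_t)$, the vector $(U_0,U_1,z_n)$ is centred Gaussian, and its covariance tends to $\mathrm{diag}(1,1,s^2)$ in probability. All factors have bounded moments for large $n$. For $G_n^{-1}$ this follows from the Bessel bound in the proof of Lemma \ref{trunc}, where the $\ell_j$ are now Gaussian.

Note that $2\varphi s/a=a^{-2}-1=2\varphi/(1-\varphi)$. For $g$ with $g'\in C_c^\infty(0,\infty)$ we conclude that
\[
n\,\E[g(T_n)-g(T_n^0)]\longrightarrow-\frac{2\varphi}{1-\varphi}\E\Big[g'\Big(\frac{A_\infty^2}{G_\infty}\Big)\frac{A_\infty(A_\infty+1)}{G_\infty}\Big].
\]
By Theorem \ref{main} the limit also equals $-\int g'(F_1-F_1^0)dx$. This proves the formula and shows that $h$ is continuous.

It remains to find the sign of $\int h=\E[(B_1^4-1)/(4G_\infty)]$. By the Cameron--Martin formula \cite[Chapter XI]{RY}, the weight $e^{-y^2G_\infty/2}$ has mean $(\cosh y)^{-1/2}$, and under this weight $B_1$ is centred normal with variance $\tanh(y)/y$. Hence
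\[
4\int_0^\infty h(x)dx=\int_0^\infty(\cosh y)^{-1/2}\Big(\frac{3\tanh^2y}{y}-y\Big)dy .
\]
Use $\tanh y\le\min(y,1)$ and $e^{-y/2}\le(\cosh y)^{-1/2}\le1$. The right side is at most
\[
\int_0^12y\,dy+\int_1^{\sqrt3}\Big(\frac3y-y\Big)dy-\int_2^\infty\Big(y-\frac32\Big)e^{-y/2}dy=\frac32\log3-\frac5e<0 .
\]
This completes the proof. \qed

\begin{thebibliography}{99}\small
\bibitem{BH} O.E. Barndorff-Nielsen and P. Hall (1988). On the level-error after Bartlett adjustment of the likelihood ratio statistic. \emph{Biometrika} 75, 374--378.
\bibitem{CRT} G. Cavaliere, A. Rahbek and A.M.R. Taylor (2012). Bootstrap determination of the co-integration rank in vector autoregressive models. \emph{Econometrica} 80, 1721--1740.
\bibitem{DF} D.A. Dickey and W.A. Fuller (1979). Distribution of the estimators for autoregressive time series with a unit root. \emph{J. Amer. Statist. Assoc.} 74, 427--431.
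\bibitem{G79} F. G\"otze (1979). Asymptotic expansions for bivariate von Mises functionals. \emph{Z. Wahrsch. Verw. Gebiete} 50, 333--355.
\bibitem{G89} F. G\"otze (1989). Edgeworth expansions in functional limit theorems. \emph{Ann. Probab.} 17, 1602--1634.
\bibitem{GH} F. G\"otze and C. Hipp (1983). Asymptotic expansions for sums of weakly dependent random vectors. \emph{Z. Wahrsch. Verw. Gebiete} 64, 211--239.
\bibitem{H} P. Hall (1992). \emph{The Bootstrap and Edgeworth Expansion}. Springer.
\bibitem{J95} S. Johansen (1995). \emph{Likelihood-Based Inference in Cointegrated Vector Autoregressive Models}. Oxford University Press.
\bibitem{J02} S. Johansen (2002). A small sample correction for the test of cointegrating rank in the vector autoregressive model. \emph{Econometrica} 70, 1929--1961.
\bibitem{KY} R.Z. Khasminskii and G. Yin (1996). Asymptotic series for singularly perturbed Kolmogorov--Fokker--Planck equations. \emph{SIAM J. Appl. Math.} 56, 1766--1793.
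\bibitem{KS} J.L. Knight and S.E. Satchell (1993). Asymptotic expansions for random walks with normal errors. \emph{Econometric Theory} 9, 363--376.
\bibitem{Mi} A. Mikusheva (2015). Second order expansion of the $t$-statistic in AR(1) models. \emph{Econometric Theory} 31, 426--448.
\bibitem{Pa} J.Y. Park (2003). Bootstrap unit root tests. \emph{Econometrica} 71, 1845--1895.
\bibitem{Pe} V.V. Petrov (1995). \emph{Limit Theorems of Probability Theory}. Oxford University Press.
\bibitem{Ph} P.C.B. Phillips (1987). Asymptotic expansions in nonstationary vector autoregressions. \emph{Econometric Theory} 3, 45--68.
\bibitem{PVY} M. Podolskij, B. Veliyev and N. Yoshida (2018). Edgeworth expansion for Euler approximation of continuous diffusion processes. arXiv preprint.
\bibitem{RY} D. Revuz and M. Yor (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer.
\bibitem{St} E.M. Stein (1993). \emph{Harmonic Analysis}. Princeton University Press.
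\bibitem{S} A.R. Swensen (2006). Bootstrap algorithms for testing and determining the cointegration rank in VAR models. \emph{Econometrica} 74, 1699--1714.
\bibitem{TT} D. Talay and L. Tubaro (1990). Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8, 483--509.
\bibitem{Y} N. Yoshida (2013). Martingale expansion in mixed normal limit. \emph{Stochastic Process. Appl.} 123, 887--933.
\end{thebibliography}

\end{document}
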